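\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[3-divisibility on K3 surfaces in characteristic 3]
{A short proof of the 3-divisibility theorems for K3 surfaces in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}


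\begin{abstract}
We give a short proof of the theorems of Katsura and Sch\"utt on $3$-divisible $A_2^n$ configurations on K3 surfaces in characteristic $3$. The triple covers are classified without any analysis of their singularities.
\end{abstract}

\maketitle

\section{Introduction}

A divisibility relation between smooth rational curves on a K3 surface gives a cyclic cover, and the geometry of the cover restricts that of the surface. For disjoint $A_2$ configurations the cover has degree $3$. The extremal case of nine such configurations was studied by Barth \cite{Barth} over the complex numbers, and by Katsura and Sch\"utt \cite{KS1} in characteristic different from $3$.

In characteristic $3$ the cover is inseparable. Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $3$, carrying a $3$-divisible $A_2^n$ configuration (see Section \ref{s:def}). Then $n$ is $6$ or $9$, and the two cases are described by the main results of \cite{KS}, which we reprove here.

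\begin{theorem}[Katsura--Sch\"utt]
\label{thm6}
Let $n=6$.
\begin{enumerate}
\item[(i)] Either $X$ is supersingular with Artin invariant $\sigma\leq 7$, or its height $h$ is at most $4$ and $13\leq\rho(X)\leq 22-2h$.
\item[(ii)] The triple cover is birational to $\bbP^2$ or to a K3 surface.
\item[(iii)] A $3$-divisible $A_2^6$ configuration exists on every supersingular K3 surface with $\sigma\leq 7$ and, if $k\neq\bar\bbF_3$, on some K3 surface of Picard number $13$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Katsura--Sch\"utt]
\label{thm9}
Let $n=9$.
\begin{enumerate}
\item[(i)] The surface $X$ is supersingular with Artin invariant $\sigma\leq 5$.
\item[(ii)] The triple cover is birational to $\bbP^2$. In particular, $X$ is unirational.
\item[(iii)] A $3$-divisible $A_2^9$ configuration exists on every supersingular K3 surface with $\sigma\leq 5$.
\end{enumerate}
\end{theorem}

The condition $k\neq\bar\bbF_3$ is implicit in \cite{KS}, where a very general member of a family is taken. It is necessary: by the Tate conjecture \cite{MP}, K3 surfaces over $\bar\bbF_3$ have even Picard number.

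Most of the proof in \cite{KS} concerns the statements (ii). There the cover is built on a blow-up of $X$, partially normalized in coordinates, blown down, normalized and resolved. The dualizing sheaf is followed through these steps, three cases are treated according to the singularities, and Igusa's formula for the zeros of a $1$-form separates $n=6$ from $n=9$. We contract the configuration instead. The structure sheaf $\cB$ of the normalized cover then contains an evident self-dual submodule $\cA$, and the inclusions
\[
\cB^\vee\subseteq\cA^\vee=\cA\subseteq\cB
\]
exhibit the dualizing sheaf as an ideal sheaf. It follows that the cover is rational or K3, whatever its singularities are, and Riemann--Roch on $X$ excludes the K3 case for $n=9$. Both bounds on $\sigma$ come from one Gram matrix. All supersingular examples come from one ternary code, with no use of genus one fibrations.

The self-duality is an idea of Bombieri and Mumford, who used it for Enriques surfaces in characteristic $2$ \cite[Proposition 9]{BM3}. Matsumoto adapted it to $\mu_p$-covers of K3 surfaces with rational double points, including six $A_2$ points for $p=3$ \cite[Sections 2 and 7]{Mat}. His ``K3-like'' covers are the closest precedent for our proof of Theorem \ref{thm6} (ii). We use the duality only for a submodule of the integral closure, so that neither derivations nor non-normal surfaces are needed. The passage from ternary codes to curves follows Shimada and Zhang \cite{SZ}. From \cite{KS} we retain the argument for $n\in\{6,9\}$, the bound on $h$, the two lattices for $\sigma=6,7$, and the plan of reaching $\rho=13$ by counting moduli. That count is transferred in \cite{KS} from the complex case. We carry it out in characteristic $3$ by the usual infinitesimal Noether--Lefschetz argument (cf.\ \cite{Deligne}, \cite{Ogus}).

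Section \ref{s:def} contains the numerical restrictions, and Section \ref{s:triple} classifies the covers. The examples are constructed in Sections \ref{s:ss} and \ref{s:13}. Section \ref{s:pf} deduces the two theorems. No result of \cite{KS} is assumed.

\begin{convention}
Root lattices are negative definite, and a root is a vector of square $-2$. We write $U$ for the hyperbolic plane and $N(3)$ for the lattice $N$ with its form multiplied by $3$. A K3 surface is called supersingular if $\rho=22$.
\end{convention}

\section{$(-2)$-curves and the N\'eron--Severi lattice}
\label{s:def}

We use the following standard facts on K3 surfaces over $k$.
\begin{enumerate}
\item[(A)] If the height $h$ is finite, then $\rho\leq 22-2h$ \cite{AM}. Otherwise the surface is supersingular \cite{MP}. Unirational K3 surfaces are supersingular \cite{Shioda}.
\item[(B)] The N\'eron--Severi lattice of a supersingular K3 surface of Artin invariant $\sigma\geq1$ is even of signature $(1,21)$, with discriminant group $(\bbZ/3\bbZ)^{2\sigma}$. These properties determine it up to isometry \cite{Artin74}, \cite[Section 1]{RS}.
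\end{enumerate}

An $A_2^n$ configuration on $X$ consists of $n\geq1$ mutually disjoint pairs of smooth rational curves $C_i,C_i'$ with $C_i\cdot C_i'=1$. It is \emph{$3$-divisible} if, for a suitable ordering of each pair, there is a divisor $M$ with
\[
D:=\sum_{i=1}^n(C_i+2C_i')\sim 3M.
\]
This relation and Riemann--Roch give
\begin{equation}
\label{eq:M}
M\cdot C_i=0,\quad M\cdot C_i'=-1,\quad M^2=-\frac{2n}3,\quad \chi(\cO_X(\pm M))=2-\frac n3.
\end{equation}

\begin{lemma}
\label{lem:n}
We have $\rho(X)\geq 2n+1$ and $n\in\{6,9\}$.
\end{lemma}

\begin{proof}
The $2n$ curves and an ample class are independent, so $2n+1\leq\rho(X)\leq22$. By \eqref{eq:M}, $3$ divides $n$. If $n=3$, then $\chi(\cO_X(M))=1$. As $|-M|$ is empty, there is a divisor $G\in|M|$. But $|D|=\{D\}$, because the support of $D$ is negative definite. Thus $D=3G$, which is false.
\end{proof}

\begin{lemma}
\label{lem:sigma}
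If $X$ is supersingular, then $2\sigma\leq 20-n$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, the $n+2$ classes $C_1,\dots,C_n,\ M,\ C_1+2C_1'$ have Gram matrix
\[
(-2I_n)\oplus\begin{pmatrix}-2n/3&-2\\-2&-6\end{pmatrix},
\]
which is invertible modulo $3$. By (B), the intersection form on $\NS(X)$ has rank $22-2\sigma$ modulo $3$. Hence $n+2\leq 22-2\sigma$.
\end{proof}

\section{The triple covering}
\label{s:triple}

Let $K=k(X)$, and choose $f\in K$ with $\Div(f)=D-3M$. Its order along each component of $D$ is prime to $3$, so $f$ is not a cube. The \emph{triple cover} is the surface, considered up to birational equivalence, with function field
\[
L=K(z)=Kz^{-1}\oplus K\oplus Kz,\qquad z^3=f.
\]

Let $X\to\bar X$ be the contraction of the curves $C_i,C_i'$ \cite{Artin62}. The surface $\bar X$ is normal and projective, and $\omega_{\bar X}\cong\cO_{\bar X}$ since this holds on its smooth locus. On $\bar X$ we have $\Div(f)=-3\bar M$, where the Weil divisor $\bar M$ is the push-forward of $M$. Let $\pi:Z\to\bar X$ be the normalization of $\bar X$ in $L$. Consider the two subsheaves of the constant sheaf $L$ given by
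\[
\cA=\cO_{\bar X}(\bar M)z^{-1}\oplus\cO_{\bar X}\oplus\cO_{\bar X}(-\bar M)z,
\qquad \cB=\pi_*\cO_Z.
\]
The cube of a section of any summand of $\cA$ is regular on $\bar X$, so $\cA\subseteq\cB$. Finally, let $S\to Z$ be the minimal resolution.

\begin{lemma}
\label{lem:K}
There is an effective divisor $\Delta$ on $S$ with $K_S\sim-\Delta$. If $\Delta=0$, then $\cA=\cB$.
\end{lemma}

\begin{proof}
Let $\tau:L\to K$ be the projection to the middle summand. The pairing $\tau(ab)$ on $L$ is nondegenerate: the basis dual to $z^{-1},1,z$ is $z,1,z^{-1}$. For a coherent $\cO_{\bar X}$-submodule $\cF\subset L$ of rank $3$, it identifies $\mathcal{H}om(\cF,\cO_{\bar X})$ with
\[
\cF^\vee=\{a\in L:\ \tau(a\cF)\subseteq\cO_{\bar X}\}.
\]
Since $\cO_{\bar X}(\bar M)$ and $\cO_{\bar X}(-\bar M)$ are dual to each other, we obtain
\begin{equation}
\label{eq:chain}
\cB^\vee\subseteq\cA^\vee=\cA\subseteq\cB.
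\end{equation}
Duality for the finite morphism $\pi$ \cite[Exercise III.7.2]{H} gives an isomorphism of $\cB$-modules $\pi_*\omega_Z\cong\mathcal{H}om(\cB,\omega_{\bar X})\cong\cB^\vee$. Thus \eqref{eq:chain} identifies the reflexive sheaf $\omega_Z$ with an ideal $\cO_Z(-\Gamma)$, where $\Gamma$ is an effective Weil divisor. If $\Gamma=0$, then $\cB^\vee=\cB$, and so $\cA=\cB$.

Choose a canonical divisor $K_S$ whose push-forward to $Z$ is $-\Gamma$. Write $K_S=G-\Delta$ with $G,\Delta$ effective and without common components. Then $G$ is exceptional and $\Delta$ pushes forward to $\Gamma$. As the resolution is minimal, adjunction gives $K_S\cdot G\geq0$. Hence $G^2=K_S\cdot G+\Delta\cdot G\geq0$, and $G=0$ by negative definiteness.
\end{proof}

We recall two facts from the classification of smooth projective surfaces \cite{Mumford}, \cite{BM2}. A surface all of whose plurigenera vanish is birationally ruled. In characteristic different from $2$, a surface with trivial canonical bundle and trivial Albanese variety is K3.

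\begin{theorem}
\label{thm:cover}
Either $S$ is rational, or $S$ is a K3 surface and $n=6$.
\end{theorem}

\begin{proof}
Since $L\subset K^{1/3}$, the K3 surface $X^{(1/3)}$ dominates $S$. Hence $S$ has trivial Albanese variety. If $\Delta\neq0$, then all plurigenera of $S$ vanish, so $S$ is birationally ruled and therefore rational. If $\Delta=0$, then $S$ is K3 and $\cA=\cB$. It remains to show that $n=6$ in this case.

Let $g:Y\to X$ be the normalization of $X$ in $L$. For $b\in K$, the divisor of $(bz)^3$ is $3(\Div(b)-M)+D$. As the coefficients of $D$ are $0$, $1$ or $2$, we find
\[
g_*\cO_Y\cap Kz=\cO_X(-M)z.
\]
We claim that this is a direct summand of $g_*\cO_Y$. It suffices to check that the projection $L\to Kz$ preserves integrality along each prime divisor of $X$. Away from $D$ this follows from $\cA=\cB$. Along a component of $D$, the nonzero terms on the right of
\[
(b_{-1}z^{-1}+b_0+b_1z)^3=b_{-1}^3f^{-1}+b_0^3+b_1^3f\qquad(b_j\in K)
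\]
have orders which are distinct modulo $3$. So if the sum is regular, then each term is regular. This proves the claim.

For a resolution $\tilde Y\to Y$, the claim and the Leray spectral sequence give
\[
\rH^1(X,\cO_X(-M))\hookrightarrow\rH^1(Y,\cO_Y)\hookrightarrow\rH^1(\tilde Y,\cO_{\tilde Y}).
\]
The last group vanishes because $\tilde Y$ is birational to the K3 surface $S$. Hence $2-n/3=\chi(\cO_X(-M))\geq0$, and $n=6$ by Lemma \ref{lem:n}.
\end{proof}

\section{Supersingular examples}
\label{s:ss}

Identify $(A_2^\vee/A_2)^m$ with $\bbF_3^m$. The weight of a word in $\bbF_3^m$ is the number of its nonzero coordinates. Let $V\subset\bbF_3^m$ be a subspace of dimension $d$ whose nonzero words have weight $6$ or $9$, and let $N_V\subset(A_2^\vee)^m$ be its preimage. A vector lying over a word of weight $w$ has square in $-\frac23w-2\bbZ_{\geq0}$. Hence $N_V$ is an even lattice with the same roots as $A_2^m$. Its discriminant group is $V^\perp/V\cong(\bbZ/3\bbZ)^{m-2d}$.

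\begin{lemma}
\label{lem:curves}
Let $X$ be a K3 surface with an orthogonal decomposition $\NS(X)\cong N_V\oplus P$. If $V$ contains a word of weight $n>0$, then $X$ carries a $3$-divisible $A_2^n$ configuration.
\end{lemma}

\begin{proof}
The lattice $P$ is hyperbolic. The hyperplanes orthogonal to the roots of $\NS(X)$ are locally finite in the positive cone, and only those of the roots of $N_V$ contain $P$. So some $H\in P$ with $H^2>0$ is orthogonal to no other roots. After moving the decomposition by a sign and by reflections in roots, we may assume that $H$ is nef \cite[Section 3]{RS}.

By Riemann--Roch, each root in $H^\perp$ is effective up to sign. Its components lie in the negative definite lattice $H^\perp$, so they are smooth rational curves. The curves in $H^\perp$ are linearly independent, again by definiteness. They are therefore a system of simple roots of $A_2^m$, that is, an $A_2^m$ configuration. For each pair $C,C'$ in it, the two nonzero classes of $A_2^\vee/A_2$ are represented by $\frac13(C+2C')$ and $\frac13(2C+C')$. The $n$ pairs in the support of the given word thus form a $3$-divisible configuration.
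\end{proof}

\begin{proposition}
\label{prop:ss}
Let $n\in\{6,9\}$. Every supersingular K3 surface $X$ with $2\sigma\leq20-n$ carries a $3$-divisible $A_2^n$ configuration.
\end{proposition}

\begin{proof}
An elliptic quadric in $\bbP^3(\bbF_3)$ has ten points. Each of its ten tangent planes contains one of them, and each of the other thirty planes contains four. Evaluating linear forms at representatives of the ten points therefore gives a $4$-dimensional subspace $Q\subset\bbF_3^{10}$, the classical ovoid code, whose nonzero weights are exactly $6$ and $9$.

For $\sigma\leq5$, let $V$ be any subspace of $Q$ which contains a word of weight $n$ and has the dimension $d$ listed below. For $\sigma=6,7$ we have $n=6$, and we let $V\subset\bbF_3^6$ be spanned by $(1,\dots,1)$.
\[
\begin{array}{c|c|c|c}
\sigma&m&d&P\\
\hline
1,2,3,4&10&5-\sigma&U\\
5&10&1&U(3)\\
6&6&1&U\oplus E_8(3)\\
7&6&1&U(3)\oplus E_8(3)
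\end{array}
\]
In each row $N_V\oplus P$ is even of signature $(1,21)$, with discriminant group $(\bbZ/3\bbZ)^{2\sigma}$. By (B) it is isometric to $\NS(X)$, and Lemma \ref{lem:curves} applies.
\end{proof}

\section{Examples of Picard number 13}
\label{s:13}

For a K3 surface $X$ over an algebraically closed field of characteristic $3$, let $r(X)$ be the dimension of the subspace of $\rH^1(X,\Omega^1_X)$ spanned by the Chern classes of line bundles. We need three more known results.
\begin{enumerate}
\item[(C)] If $X$ has finite height, then $r(X)=\rho(X)$ \cite[Proposition 10.3]{GK}. If $X$ is supersingular, then $r(X)\geq21-\sigma$ \cite{Ogus}. (Indeed, $\NS(X)\otimes W$ has colength $\sigma$ in the unimodular lattice $\rH^2_{\rm cris}(X/W)$. Its image in $F^1\rH^2_{\rm dR}(X)$ thus has dimension at least $22-\sigma$, and $\dim F^2=1$.)
\item[(D)] The universal formal deformation over $k$ of a K3 surface $X_0$ has base ring $k[[t_1,\dots,t_{20}]]$. The locus to which a given line bundle extends is defined by one equation \cite[Section 1]{Deligne}.
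\item[(E)] Let $k\neq\bar\bbF_3$. In a smooth proper family over a $k$-variety, some closed fibre has the same Picard number as the geometric generic fibre \cite{Ambrosi}, \cite{Christensen}.
\end{enumerate}
The only role of (E) is to pass from an example over an extension of $k$ to one over $k$ itself.

\begin{lemma}
\label{lem:KS}
Let $R$ be an integral quotient of $k[[t_1,\dots,t_{20}]]$ over which the universal deformation of $X_0$ comes from a smooth projective $R$-scheme $\cX$. Then the geometric generic fibre $X$ satisfies $r(X)\leq20-\dim R$.
\end{lemma}

\begin{proof}
The ring $R$ is finite over its subring of cubes, of generic degree $3^{\dim R}$. So $\Omega^1_{R/k}$ is a finite $R$-module of rank $\dim R$. The exact sequence
\[
0\to\cO_\cX\otimes_R\Omega^1_{R/k}\to\Omega^1_{\cX/k}\to\Omega^1_{\cX/R}\to0
\]
gives a connecting map
\[
\delta:\rH^1(\cX,\Omega^1_{\cX/R})\to\rH^2(\cX,\cO_\cX)\otimes_R\Omega^1_{R/k}.
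\]
The two cohomology modules are free of ranks $20$ and $1$, and commute with base change. Modulo the maximal ideal $\mathfrak m$, Serre duality identifies $\delta$ with the transpose of the Kodaira--Spencer map $(\mathfrak m/\mathfrak m^2)^\vee\to\rH^1(X_0,T_{X_0})$. That map is injective by universality, so $\delta$ is surjective by Nakayama's lemma.

Let $F$ be a separable closure of the fraction field of $R$. Then $\delta\otimes F$ is the corresponding connecting map for $\cX_F$, and its kernel has dimension $20-\dim R$. Every line bundle on $X$ is defined over $F$, since the Picard scheme of a K3 surface is \'etale. Its Chern class lies in the kernel, because the cocycle $d\log u_{ij}$ formed from its transition functions lifts to a cocycle in $\Omega^1_{\cX_F/k}$.
\end{proof}

\begin{proposition}
\label{prop:13}
If $k\neq\bar\bbF_3$, then some K3 surface over $k$ of Picard number $13$ carries a $3$-divisible $A_2^6$ configuration.
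\end{proposition}

\begin{proof}
Start with any K3 surface $X_0$ carrying such a configuration. By Proposition \ref{prop:ss} we can take the Fermat quartic, which is supersingular with $\sigma=1$. Consider thirteen line bundles on $X_0$: an ample one, $\cO(M)$, and those of the eleven curves other than $C_1$. By (D), they all extend over an integral quotient $R$ of $k[[t_1,\dots,t_{20}]]$ with $\dim R\geq7$. By Grothendieck's existence theorem, the family and the bundles come from a projective $R$-scheme $\cX$. We extend $\cO(C_1)$ by means of the relation $D\sim3M$.

Each curve $C$ of the configuration has $\rH^1(X_0,\cO(C))=0$, so the section defining it extends to $\cX$. The zero scheme of the extension is flat and proper over $R$ with closed fibre $\bbP^1$, and hence is a family of smooth rational curves. Intersection numbers are constant in families, so the geometric generic fibre $X$ carries a $3$-divisible $A_2^6$ configuration.

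Lemma \ref{lem:KS} gives $r(X)\leq13$. If $X$ were supersingular, then $\sigma\leq7$ by Lemma \ref{lem:sigma}, and (C) would give $r(X)\geq14$. So $X$ has finite height, and $\rho(X)=r(X)\leq13$. Equality holds by Lemma \ref{lem:n}. Finally, spread out $X$, the curves and the relation $D\sim3M$ over a $k$-variety, and apply (E).
\end{proof}

\section{Proof of Theorems \ref{thm6} and \ref{thm9}}
\label{s:pf}

\subsection{Proof of the statements (ii)}
Both are contained in Theorem \ref{thm:cover}. If $S$ is rational, then $X$ is unirational because $K\subset L$.
\qed

\subsection{Proof of the statements (i)}
If $n=9$, then $X$ is unirational, hence supersingular by (A), and Lemma \ref{lem:sigma} gives $\sigma\leq5$. Let $n=6$. If $X$ is supersingular, the same lemma gives $\sigma\leq7$. Otherwise (A) and Lemma \ref{lem:n} give $13\leq\rho(X)\leq22-2h$, and so $h\leq4$.
\qed

\subsection{Proof of the statements (iii)}
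These are Propositions \ref{prop:ss} and \ref{prop:13}.
\qed

\end{document}
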